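\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\hat{\mathbb{E}}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\title[The $k$-skip map, resonances and invariant measures]{The $k$-skip map, resonances and invariant measures of the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

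\begin{document}

\begin{abstract}
Suda computed the distribution of the $k$-skipped configuration of the box-ball system under the invariant measures of Ferrari and Gabrielli. We treat all shift-stationary invariant measures with density below $1/2$. We characterize them, show that the $k$-skip map preserves invariance, and extend Suda's formula to independent soliton components with arbitrary laws. We then determine when invariance forces independence. For given ergodic laws of the components, the measure with independent components is the only invariant one if and only if an explicit non-resonance condition holds. This is also equivalent to the convergence of time averages from every initial measure with these laws. Weak mixing of the components is sufficient. Mixing of the configuration is not: an exponentially mixing example disproves a conjecture of Ferrari, Nguyen, Rolla and Wang. Finally, we classify the measures invariant for all carrier capacities, and prove convergence to equilibrium without time averaging for regenerative initial measures.
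\end{abstract}

\maketitle

\section{Introduction}

The box-ball system (BBS) of Takahashi and Satsuma \cite{TS}, and its version with a carrier of capacity $\ell\in\N\cup\{\infty\}$ \cite{TM}, act on sequences of $0$s (empty boxes) and $1$s (balls). We work on the whole-line, with configuration space
\[
\Omega:=\Big\{\eta\in\{0,1\}^{\Z}\ ;\ \lim_{n\to\infty}\frac1n\sum_{x=1}^n\eta(\pm x)\text{ exist and are smaller than }\frac12\Big\}.
\]
A site $x$ is a \emph{record} of $\eta$ if $\sum_{y=z}^{x}(2\eta(y)-1)<0$ for all $z\le x$. The load $W_\ell$ of the carrier vanishes at records, and the dynamics is given by
\begin{equation}\label{eq:dyn}
\begin{aligned}
W_\ell(\eta,x)&=\min\big\{\ell,\ \max\{0,\ W_\ell(\eta,x-1)+2\eta(x)-1\}\big\},\\
T_\ell\eta(x)&=\eta(x)+W_\ell(\eta,x-1)-W_\ell(\eta,x).
\end{aligned}
\end{equation}
We write $T:=T_\infty$ and $\tau_y\eta(x):=\eta(x+y)$. By an \emph{invariant measure} we mean a probability measure on $\Omega$ preserved by both $\tau_1$ and $T$.

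Bernoulli and Markov measures are the basic examples \cite{CKST,CS}. Ferrari, Nguyen, Rolla and Wang \cite{FNRW} encoded a configuration by its \emph{components} $\zeta_k$, $k\in\N$, where $\zeta_k$ lists the positions of the $k$-solitons. They proved that independent stationary components give an invariant measure. They also gave invariant measures with dependent components, and conjectured that a shift-mixing invariant measure must have independent and shift-mixing components. Ferrari and Gabrielli \cite{FG} studied the case in which each $\zeta_k$ is i.i.d.\ geometric. Building on the seat number configuration of \cite{MSSS}, Suda \cite{S} introduced the $k$-skip map $\Psi_k$, which lowers every soliton by $k$, and found the law of $\Psi_k(\eta)$ under the measures of \cite{FG}; see \cite[Theorem 5.10]{S}. This computation is used in \cite{OSS} to study tagged solitons. Analogous explicit measures were recently constructed for a continuous BBS \cite{ABFG} and for other soliton automata \cite{KN}. All these works start from a given family of measures. To our knowledge, the conjecture of \cite{FNRW} has remained open.

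\subsection{Main results and organization}

Section \ref{sec:seat} collects the definitions and the known results that we use. In Section \ref{sec:lin} we show that the records of the space-time diagram correspond to solutions of a second order recursion in the soliton size (Theorem \ref{thm:lin}). Solving this recursion upwards, starting from the smallest solitons, gives an explicit $\Z^2$-action on the components. Its first $K$ components form a closed system for every $K$, even when the soliton sizes are unbounded.

Section \ref{sec:skip} concerns arbitrary invariant measures. Theorem \ref{thm:char} characterizes them by invariance under this action. Theorem \ref{thm:skip} shows that $\Psi_k$ sends invariant measures to invariant measures after conditioning on a record. It also gives the unconditioned law of $\Psi_k(\eta)$ whenever the components are independent, which contains \cite[Theorem 5.10]{S} as the i.i.d.\ geometric case. Theorem \ref{thm:all} states that the shift-stationary measures preserved by every $T_\ell$ are exactly the mixtures of the measures of \cite{FNRW}.

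Section \ref{sec:indep} contains the main result, Theorem \ref{thm:main}. It gives a necessary and sufficient condition on the laws of the individual components under which invariance for the single map $T$ forces independence. The proof removes one component at a time with the $1$-skip map. As a consequence, an invariant measure with weakly mixing components has independent components (Corollary \ref{cor:wm}). On the other hand, both conclusions of the conjecture of \cite{FNRW} are false (Theorem \ref{thm:ex}). Thus the conjectured independence becomes true when mixing is assumed for the components instead of the configuration. In the resonant case we prove non-uniqueness, but we do not list the invariant measures beyond the characterization in Theorem \ref{thm:char}.

Theorem \ref{thm:main} also gives convergence of time averages. In Section \ref{sec:conv} we remove the time average for a class of initial measures which includes Markov chains of any finite order with positive transition probabilities (Theorem \ref{thm:conv}).

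\section{Seat number configuration and the $k$-skip map}\label{sec:seat}

Each $T_\ell$ is a bijection of $\Omega$ commuting with the shifts; see \cite{CKST} for $\ell=\infty$. Indeed, the densities are preserved since $W_\ell\le W_\infty=o(|x|)$. The update $(\eta(x),W_\ell(\eta,x-1))\mapsto(T_\ell\eta(x),W_\ell(\eta,x))$ is an involution. By monotonicity, $W_\ell$ is the only solution of the first equation in \eqref{eq:dyn} that vanishes at sites arbitrarily far to the left. Hence $T_\ell$ is undone by sending the carrier from right to left.

\subsection{Definitions and known results}

We follow \cite{MSSS,S}. The definitions apply whenever the records are unbounded in both directions. Enumerate the records increasingly as $s_\infty(\eta,j)$, $j\in\Z$, with $s_\infty(\eta,0)\le0<s_\infty(\eta,1)$. The $j$-th \emph{excursion} $\e_j$ is the word of $\eta$ on $[s_\infty(\eta,j),s_\infty(\eta,j+1))$. The word $0$ is the empty excursion. Put $\Omega_r:=\{\eta\in\Omega\ ;\ s_\infty(\eta,0)=0\}$.

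Number the seats of the carrier of infinite capacity by $\N$. A ball that is picked up takes the lowest vacant seat, and a ball that is put down leaves the lowest occupied seat. We write $\eta^\uparrow_k(x)=1$ (resp.\ $\eta^\downarrow_k(x)=1$) if seat $k$ is filled (resp.\ vacated) at $x$, and then call $x$ a $(k,\uparrow)$-seat (resp.\ $(k,\downarrow)$-seat). Otherwise these quantities are $0$. In particular, $x$ is a $(1,\sigma)$-seat for some $\sigma$ if and only if $\eta(x-1)\ne\eta(x)$.

For $k\ge0$, a \emph{$k$-slot} is a site which is not a $(j,\sigma)$-seat for any $j\le k$ and $\sigma$. Enumerate the $k$-slots increasingly as $s_k(\eta,i)$, with $s_k(\eta,0)=s_\infty(\eta,0)$, and set $\xi_k(\eta,x):=i$ for $s_k(\eta,i)\le x<s_k(\eta,i+1)$. For $k\ge1$, the $k$-th component and the $k$-skip map are
\begin{equation}\label{eq:zeta}
\zeta_k(\eta,i):=\sum_{y=s_k(\eta,i)+1}^{s_k(\eta,i+1)}\big(\eta^\sigma_k(y)-\eta^\sigma_{k+1}(y)\big),\qquad
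\Psi_k(\eta)(x):=\eta\big(s_k(\eta,x+\xi_k(\eta,0))\big).
\end{equation}
The sum is the same for $\sigma=\uparrow$ and $\sigma=\downarrow$, and counts the $k$-solitons attached to the $i$-th $k$-slot. It agrees with the slot decomposition of \cite{FNRW}; see \cite[Section 4]{S}.

Let $U:=\Z_{\ge0}^{\Z}$, with the shift $Su(i):=u(i+1)$, and let $X:=U^{\N}$, with the product topology. Thus $\zeta(\eta)=(\zeta_k(\eta))_k\in X$. Let $\cV$ be the set of sequences $\nu=(\nu_k)_{k\in\N}$ of $S$-ergodic probability measures on $U$ whose means $m_k:=\int u(0)\,d\nu_k$ satisfy $\sum_kkm_k<\infty$. We use the following results.

\begin{enumerate}
\item[(F1)] A configuration with a record at the origin is determined by its components \cite[Theorem 1.3]{FNRW}.
\item[(F2)] If $\eta$ has finitely many balls, all of them in $\N$, then $\zeta_k(T_\ell\eta,i)=\zeta_k(\eta,i-k\wedge\ell)$ for all $k,\ell,i$ \cite[Theorem 2.3]{MSSS}; see also \cite[Theorem 2.6]{S}.
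\item[(F3)] If $\eta\in\Omega_r$, then $\Psi_k(\eta)^\sigma_j(x)=\eta^\sigma_{k+j}(s_k(\eta,x))$ and $\zeta_j(\Psi_k(\eta))=\zeta_{k+j}(\eta)$ \cite[Proposition 4.11]{S}.
\item[(F4)] For $\nu\in\cV$ there is a unique shift-stationary measure $\mu_\nu$ on $\Omega$ such that $\zeta$ has law $\bigotimes_k\nu_k$ under $\mu_\nu(\,\cdot\,|\Omega_r)$. It is invariant \cite[Theorem 1.5]{FNRW}. (If all $m_k$ vanish, it is the point mass at the configuration with no balls.)
\end{enumerate}

\subsection{Admissible sequences}

For $u\in U$ and $n\in\Z$, define $N(u,n)$ by $N(u,0)=0$ and $N(u,n+1)-N(u,n)=u(n)$. Then
\begin{equation}\label{eq:cocycle}
N(u,n+n')=N(u,n)+N(S^nu,n').
\end{equation}
For an integer sequence $n=(n_k)_{k\ge0}$ and $z\in X$, put $S^nz:=(S^{n_k}z_k)_{k\ge1}$ and $\Delta n_k:=n_{k-1}-2n_k+n_{k+1}$. We call $n$ \emph{admissible} for $z$ if
\begin{equation}\label{eq:adm}
\Delta n_k=2N(z_k,n_k)\qquad\text{for all }k\ge1.
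\end{equation}
We say that $n$ has \emph{slope} $t$ if $n_{k+1}-n_k=t$ for all large $k$. The following properties are immediate from \eqref{eq:cocycle} and \eqref{eq:adm}.
\begin{enumerate}
\item[(A1)] Any two consecutive terms of an admissible sequence can be prescribed, and they determine it.
\item[(A2)] If $n$ is admissible for $z$, then $n'$ is admissible for $S^nz$ if and only if $n+n'$ is admissible for $z$.
\item[(A3)] If $n$ is admissible, $n_j\ge0$ and $n_j\ge n_{j-1}$, then the increments $n_k-n_{k-1}$ are non-decreasing for $k\ge j$. The same holds with all signs reversed.
\end{enumerate}

Let $\eta\in\Omega_r$, $x=s_\infty(\eta,c)$ and $n_k=\xi_k(\eta,x)$. Then $n_{k-1}-n_k$ is the signed number of $(k,\uparrow)$- and $(k,\downarrow)$-seats between $0$ and $x$. Summing \eqref{eq:zeta} over $i$ and $\sigma$, we get
\begin{equation}\label{eq:rec}
n\text{ is admissible for }\zeta(\eta),\quad n_0=x,\quad n_k=c\text{ for large }k,\quad \zeta(\tau_x\eta)=S^n\zeta(\eta).
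\end{equation}
For $c=1$ we denote this sequence by $d=(d_k)_{k\ge0}$. So $d_k\ge1$ is the number of $k$-slots in $\e_0$, and
\begin{equation}\label{eq:d}
d_k=1+2\sum_{j>k}(j-k)N(\zeta_j,d_j).
\end{equation}
These identities for one excursion appear in \cite{FNRW,FG,S}. Our use of \eqref{eq:adm} is in the spirit of the angle variables of the periodic BBS \cite{KTT}.

\section{Linearization at records}\label{sec:lin}

The recursion \eqref{eq:adm} describes the time direction as well. It thereby determines the offsets in the whole-line linearizations of \cite{FNRW} and \cite[Theorem 4.5]{S}.

\begin{theorem}\label{thm:lin}
Suppose that $\eta\in\Omega_r$. For any $t,c\in\Z$, there is a unique sequence $n=n(t,c)$ which is admissible for $\zeta(\eta)$ and satisfies $n_k=c-kt$ for all large $k$. Each $n_k(t,c)$ is strictly increasing in $c$. The sites $n_0(t,c)$, $c\in\Z$, are exactly the records of $T^t\eta$, and
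\[
\zeta(\tau_{n_0}T^t\eta)=S^n\zeta(\eta).
\]
\end{theorem}

We first treat one time step, with arbitrary capacity.

\begin{lemma}\label{lem:step}
Let $\ell\in\N\cup\{\infty\}$, $\eta\in\Omega_r$, and let $y$ be a record of $T_\ell\eta$. Then there is an integer sequence $n$ such that $n_0=y$, the number $n_k+k\wedge\ell$ is constant for large $k$, and
\begin{equation}\label{eq:step}
\zeta(\tau_yT_\ell\eta)=S^n\zeta(\eta),\qquad \Delta n_k=2N(\zeta_k(\eta),n_k)+\one_{\{k=\ell\}}\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Take records $p<\min\{0,y\}$ and $q>\max\{0,y\}$ of $\eta$, and put $\eta':=\eta\one_{(p,q]}$. The carrier is empty at $p$ and $q$, so $T_\ell\eta'=(T_\ell\eta)\one_{(p,q]}$. Removing balls does not destroy records. Hence $0$ is a record of $\eta'$ and $y$ is a record of $T_\ell\eta'$. Put
\[
z:=\zeta(\tau_p\eta'),\quad z':=\zeta(\tau_pT_\ell\eta'),\quad v_k:=\xi_k(\tau_p\eta',-p),\quad v'_k:=\xi_k(\tau_pT_\ell\eta',y-p),
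\]
and $n_k:=v_k'-v_k-k\wedge\ell$. By \eqref{eq:rec}, $\zeta(\eta')=S^vz$ and $\zeta(\tau_yT_\ell\eta')=S^{v'}z'$. By (F2), $z'_k=S^{-k\wedge\ell}z_k$. Since $z_k$ vanishes on negative integers, \eqref{eq:rec} and \eqref{eq:cocycle} give
\[
\Delta v'_k-\Delta v_k=2N(z_k,v'_k-k\wedge\ell)-2N(z_k,v_k)=2N(\zeta_k(\eta'),n_k).
\]
The second difference of $k\mapsto k\wedge\ell$ is $-\one_{\{k=\ell\}}$. So \eqref{eq:step} holds with $\eta'$ in place of $\eta$.

Next we show that $n$ does not depend on $(p,q)$. Counting slots, we have $n_k=y-k\wedge\ell-2\sum_{j=1}^kD_j$, where
\[
D_j:=\sum_{x\le y}(T_\ell\eta')^\uparrow_j(x)-\sum_{x\le0}(\eta')^\uparrow_j(x)=\sum_{x>0}(\eta')^\uparrow_j(x)-\sum_{x>y}(T_\ell\eta')^\uparrow_j(x).
\]
The two expressions agree because the total number of $(j,\uparrow)$-seats is $\sum_{k\ge j}\sum_i\zeta_k(i)$, which is conserved by (F2). The first expression does not depend on $q$. The second does not depend on $p$, since all seats are vacant at a record. Also, $D_j=0$ for large $j$.

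Finally, let $p\to-\infty$ and $q\to\infty$. The seats between two records depend only on the word between them. Hence each coordinate of $\zeta(\eta')$ and of $\zeta(\tau_yT_\ell\eta')$ eventually equals that of $\zeta(\eta)$ and of $\zeta(\tau_yT_\ell\eta)$, respectively. This proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Uniqueness follows from (A1). Let $x$ be a record of $T^t\eta$. We claim that some admissible $n$ with slope $-t$ satisfies $n_0=x$ and $\zeta(\tau_xT^t\eta)=S^n\zeta(\eta)$. For $t=0$ this is \eqref{eq:rec}. For $t>0$, apply Lemma \ref{lem:step} $t$ times with $\ell=\infty$, and add the resulting sequences using (A2). For $t<0$, exchange the roles of $\eta$ and $\tau_xT^t\eta$ and change the sign of $n$.

Passing from $x$ to the next record of $T^t\eta$ adds to $n$ the sequence $d$ of $\tau_xT^t\eta$. This sequence is positive and eventually equal to $1$. So $c$ runs through $\Z$ as $x$ runs through the records, and each $n_k$ is strictly increasing in $c$.
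\end{proof}

For $a,b\in\Z$ and $z\in X$, set $G_{a,b}z:=S^nz$, where $n$ is the admissible sequence with $(n_0,n_1)=(a,b)$. By (A2), this is an action of $\Z^2$ by homeomorphisms of $X$. Its generators are
\[
A:=G_{1,0},\qquad B:=G_{0,1}.
\]
Since $n_k$ depends only on $z_1,\dots,z_{k-1}$, the same formulae define an action on $U^K$ for every $K$, and the projection $X\to U^K$ intertwines the two actions.

\section{The $k$-skip map and invariant measures}\label{sec:skip}

\subsection{Laws of the components}

For a shift-stationary measure $\mu$ on $\Omega$, let $\hmu:=\mu(\,\cdot\,|\Omega_r)$, with expectation $\hE$. Let $\lambda_\mu$ be the law of $\zeta$ under $\hmu$, and let $w_k:=\hE[d_k]$. As usual in Palm theory, $\hmu$ is preserved by $\htau\eta:=\tau_{d_0}\eta$, we have $w_k\le w_0=1/\mu(\Omega_r)<\infty$, and
\begin{equation}\label{eq:palm}
\int f\,d\mu=\frac1{w_0}\hE\Big[\sum_{y=0}^{d_0-1}f(\tau_y\eta)\Big].
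\end{equation}
By (F1), $\lambda_\mu$ determines $\mu$, and $\hmu(E)=\lambda_\mu(\zeta(E))$ for Borel sets $E\subset\Omega_r$.

For a sequence $\nu$ of ergodic laws on $U$, let $\cM(\nu)$ be the set of shift-stationary $\mu$ such that, $\mu$-a.s.\ and for every $k$, the empirical measures $\frac1n\sum_{i=0}^{n-1}\delta_{S^i\zeta_k}$ converge weakly to $\nu_k$. No assumption is made on the joint law of different components. By Theorem \ref{thm:lin}, $\tau_1$ and $T$ only shift each component. So $\cM(\nu)$ is a convex set which is stable under $\mu\mapsto\mu\circ T^{-1}$. It contains $\mu_\nu$ if $\nu\in\cV$.

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item If $\mu\in\cM(\nu)$, then $\nu\in\cV$, the numbers $w_k$ depend only on $\nu$, and the law of $\zeta_k$ under $\hmu$ is bounded by $w_0\nu_k$.
\item Let $\mu$ be shift-stationary, and suppose that every event invariant under both $\tau_1$ and $T$ has probability $0$ or $1$ (for instance, $\mu$ is shift-ergodic). Then $\mu\in\cM(\nu)$ for some $\nu\in\cV$.
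\item If $\mu_j\in\cM(\nu)$ and $\lambda_{\mu_j}\to\bigotimes_k\nu_k$ weakly, then $\mu_j\to\mu_\nu$ weakly.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:M}]
For shift-stationary $\mu$, define a probability measure $\tilde\nu_k$ on $U$ by
\[
\tilde\nu_k(f):=\frac1{w_k}\hE\Big[\sum_{i=0}^{d_k-1}f(S^i\zeta_k)\Big].
\]
It is $S$-invariant because $S^{d_k}\zeta_k=\zeta_k\circ\htau$. The law of $\zeta_k$ under $\hmu$ is bounded by $w_0\tilde\nu_k$.

(1) Let $\mathcal I$ be the invariant $\sigma$-field of $\htau$. For bounded continuous $f$, the ergodic theorem gives $\hE[\sum_{i<d_k}f(S^i\zeta_k)|\mathcal I]=\nu_k(f)\hE[d_k|\mathcal I]$. Hence $\tilde\nu_k=\nu_k$. Taking expectations in \eqref{eq:d}, we get
\[
w_k=1+2\sum_{j>k}(j-k)m_jw_j,\qquad k\ge0.
\]
In particular $\sum_jjm_j<\infty$. This system has only one bounded solution. Indeed, the difference of two bounded solutions vanishes for $k\ge K$ as soon as $2\sum_{j>K}jm_j<1$, and then for all $k$ by downward induction.

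(2) If $C\subset U$ is $S$-invariant, the event $\{\zeta_k\in C\}$ is invariant under $\tau_1$ and $T$. So $\tilde\nu_k$ is ergodic. The bound by $w_0\tilde\nu_k$ and the ergodic theorem give $\mu\in\cM(\tilde\nu)$.

(3) Fix $r$ and words $\e_{-r},\dots,\e_r$. Let $E\subset\Omega_r$ be the event that these are the excursions with indices $-r,\dots,r$, and let $\eta^0\in E$ have no other balls. Let $I_k$ be the set of labels of the $k$-slots of $\eta^0$ in these excursions. Then
\[
E=\{\eta\in\Omega_r\ ;\ \zeta_k(\eta)=\zeta_k(\eta^0)\text{ on }I_k\text{ for all }k\}.
\]
To see the inclusion $\supset$, solve \eqref{eq:adm} downwards. This shows that $n(0,-r)$ and $n(0,r+1)$ are the same for $\eta$ and $\eta^0$. So removing the other balls of $\eta$ yields the components of $\eta^0$, and (F1) applies.

For large $k$ we have $I_k=\{-r,\dots,r\}$ and $\zeta_k(\eta^0)=0$. By (1), dropping the conditions with $k>K$ changes $\hmu_j(E)$ by at most $(2r+1)w_0\sum_{k>K}m_k$, uniformly in $j$. The remaining conditions define a clopen subset of $X$. Hence $\hmu_j(E)\to\hmu_\nu(E)$. The sets $\tau_yE$, with $0\le y<|\e_0|$ and $E$ varying, form a countable partition of $\Omega$ which determines $\eta$ on $[-r,r]$. Their probabilities $\hmu_j(E)/w_0$ converge, and Scheff\'e's lemma concludes the proof.
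\end{proof}

\subsection{Characterization of invariant measures}

\begin{theorem}\label{thm:char}
A shift-stationary measure $\mu$ on $\Omega$ is invariant if and only if $\lambda_\mu$ is preserved by $A$ and $B$.
\end{theorem}

We prove the direct implication in a quantitative form, which will be needed for time averages.

\begin{lemma}\label{lem:approx}
Let $\mu$ be shift-stationary and $\delta:=\sup_E|\mu(T^{-1}E)-\mu(E)|$. For $G\in\{A^{-1},B\}$, $L\in\N$ and any Borel set $C\subset X$,
\[
|\lambda_\mu(GC)-\lambda_\mu(C)|\le w_0\Big(\frac1{L+1}+2L^2\delta\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
For $\eta\in\Omega_r$, let $R:=\inf\{t\ge1\ ;\ T^{-t}\eta\in\Omega_r\}$, and put $D:=\Omega_r\cap\{R>L\}$. The sets $T^{-j}D$, $0\le j\le L$, are disjoint. Hence $\mu(D)\le(L+1)^{-1}+L\delta$.

Let $n'$ be the admissible sequence defining $G\zeta(\eta)$, so that $(n_0',n_1')$ is $(-1,0)$ or $(0,1)$. By (A3), its increments are positive and non-decreasing. Suppose that $R\le L$. By Theorem \ref{thm:lin} there is an admissible $n$ with $n_0=0$ and slope $R$, and (A3) forces $n_1\ge1$. By (A2) and (A3), all increments of $n-n'$ are non-negative. Therefore $n'$ has a slope $t\in\{1,\dots,L\}$, and Theorem \ref{thm:lin} gives $G\zeta(\eta)=\zeta(\tau_{n'_0}T^{-t}\eta)$ with $\tau_{n'_0}T^{-t}\eta\in\Omega_r$.

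Split $(\Omega_r\setminus D)\cap\{\zeta\in C\}$ into sets $E_1,\dots,E_L$ according to $t$. The sets $\tau_{n_0'}T^{-t}E_t$ are disjoint subsets of $\Omega_r\cap\{\zeta\in GC\}$, with measures at least $\mu(E_t)-L\delta$. Thus $\lambda_\mu(GC)\ge\lambda_\mu(C)-w_0(\mu(D)+L^2\delta)$. The opposite bound follows by taking complements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
If $\mu$ is invariant, take $\delta=0$ and $L\to\infty$ in Lemma \ref{lem:approx}. For the converse, note that every Borel set is a countable disjoint union of sets on which $s_\infty(\eta,0)$ and $s_\infty(T_\ell\eta,0)$ are constant. By shift-stationarity, $\mu$ is therefore preserved by $T_\ell$ as soon as
\begin{equation}\label{eq:piece}
\hmu(\tau_xT_\ell E)=\hmu(E)\quad\text{whenever }E\subset\Omega_r\text{ and }\tau_xT_\ell E\subset\Omega_r.
\end{equation}
For $\ell=\infty$ and $\eta\in E$, Theorem \ref{thm:lin} gives $\zeta(\tau_xT\eta)=G_{x,b}\zeta(\eta)$ for some $b=b(\eta)\in\Z$. Splitting $E$ according to $b$, we obtain \eqref{eq:piece}.
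\end{proof}

Write $z=(u,z')$, with $u=z_1$ and $z'=(z_2,z_3,\dots)$. By (F3), the projection $z\mapsto z'$ is the $1$-skip map.

\begin{lemma}\label{lem:split}
A probability measure on $X$ or on $U^K$ is preserved by $A$ and $B$ if and only if it is preserved by
\[
(u,z')\mapsto(u,Bz')\qquad\text{and}\qquad(u,z')\mapsto(Su,Az').
\]
In that case, for every $k$, the law of $(z_k,z_{k+1},\dots)$ is preserved by $A$ and $B$, and $z_k$ is $S$-stationary.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:split}]
If $n$ is admissible for $z$, then $(n_1,n_2,\dots)$ is admissible for $z'$. Computing $n_2$ from \eqref{eq:adm}, we find
\[
A(u,z')=(u,B^{-1}z'),\qquad B(u,z')=(Su,AB^{2+2u(0)}z').
\]
A measure preserved by $A$ is preserved by $(u,z')\mapsto(u,B^{2+2u(0)}z')$, as one sees by splitting according to $u(0)$. This gives the equivalence. The last assertion follows by projecting and iterating.
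\end{proof}

In particular, the components of an invariant measure $\mu$ are stationary under $\hmu$. Hence such a $\mu$ belongs to $\cM(\nu)$ if and only if $\zeta_k$ has law $\nu_k$ under $\hmu$ for every $k$.

\subsection{Distribution of the $k$-skipped configuration}

On $\Omega_r$, the map $\Psi_k$ commutes with $\htau$, and the $0$-th excursion of $\Psi_k(\eta)$ has length $d_k$. So for every shift-stationary $\mu$ there is a unique shift-stationary measure $\mu^{(k)}$ on $\Omega$ such that
\begin{equation}\label{eq:muk}
\int f(\Psi_k(\eta))\,\mu(d\eta\,|\,\Omega_r)=\int f(\eta)\,\mu^{(k)}(d\eta\,|\,\Omega_r).
\end{equation}

\begin{theorem}\label{thm:skip}
Let $\mu$ be any invariant measure and $k\in\N$.
\begin{enumerate}
\item The measure $\mu^{(k)}$ is invariant, and $\lambda_{\mu^{(k)}}$ is the law of $(\zeta_{k+j})_{j\ge1}$ under $\hmu$.
\item Suppose that the components are independent under $\hmu$, and put $m_j:=\hE[\zeta_j(0)]$. Let $\kappa$ and $\kappa'$ be the solutions of
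\[
\kappa_{j-1}+\kappa_{j+1}=2(1+m_j)\kappa_j,\qquad 1\le j\le k,
\]
with $(\kappa_k,\kappa_{k+1})=(1,1)$ and $(\kappa'_k,\kappa'_{k+1})=(0,-1)$. Then, for any bounded measurable $f$,
\begin{equation}\label{eq:skip}
\int f(\Psi_k(\eta))\,d\mu=\frac{w_k}{w_0}\int\big(\kappa_0+\kappa_0'\one_{\{\eta(0)\ne\eta(1)\}}\big)f(\eta)\,d\mu^{(k)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Let each $\zeta_j$ be i.i.d.\ geometric with mean $q_j/(1-q_j)$. In the notation of \cite{S}, we then have $w_k=\bar\e(\theta^k\mathbf q)$ and $\kappa_0=\bar\e(C_k\mathbf q)$. Taking $f\equiv1$ gives $\kappa_0'(w_k-w_{k+1})=w_0-w_k\kappa_0$. So \eqref{eq:muk} and \eqref{eq:skip} reduce to \cite[Theorem 5.10]{S}, and the recursion above is the one found there. Theorem \ref{thm:main} will show that the independence assumption is automatic in the non-resonant case. It cannot be dropped in general; see Remark \ref{rem:fail}.
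\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:skip}]
Part (1) follows from (F3), Theorem \ref{thm:char} and Lemma \ref{lem:split}.

For (2), let $\eta\in\Omega_r$, and let $L_j(i)$ be the number of $j$-slots in $J:=(s_k(\eta,i),s_k(\eta,i+1)]$. We have $\Psi_k(\tau_y\eta)=\tau_{\xi_k(\eta,y)}\Psi_k(\eta)$ for $0\le y<d_0$. So \eqref{eq:palm} gives
\begin{equation}\label{eq:gap}
\int f(\Psi_k(\eta))\,d\mu=\frac1{w_0}\hE\Big[\sum_{i=0}^{d_k-1}L_0(i)f(\tau_i\Psi_k(\eta))\Big].
\end{equation}
Clearly $L_k(i)=1$. By (F3), $L_{k+1}(i)=1-\chi_i$, where $\chi_i:=\one\{\Psi_k(\eta)(i)\ne\Psi_k(\eta)(i+1)\}$.

For $1\le j\le k$, the set $J$ is a union of $L_j(i)$ intervals $(s_j(\eta,i'),s_j(\eta,i'+1)]$. Summing \eqref{eq:zeta} over these $i'$ and over $\sigma$, we get
\[
L_{j-1}(i)-2L_j(i)+L_{j+1}(i)=2\sum_{i'}\zeta_j(\eta,i').
\]
The range of $i'$ and the configuration $\Psi_k(\eta)$ are functions of $(\zeta_h)_{h>j}$, by (F1) and (F3). By independence and stationarity, $\bar L_j:=\hE[L_j(i)|\Psi_k(\eta)]$ therefore satisfies $\bar L_{j-1}+\bar L_{j+1}=2(1+m_j)\bar L_j$. Hence $\bar L_0=\kappa_0+\kappa_0'\chi_i$. Substituting this in \eqref{eq:gap} and using \eqref{eq:palm} for $\mu^{(k)}$, we obtain \eqref{eq:skip}.
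\end{proof}

\subsection{Invariance for all capacities}

Let $S_k:X\to X$ be the map that shifts $z_k$ and fixes the other components.

\begin{theorem}\label{thm:all}
For a shift-stationary measure $\mu$ on $\Omega$, the following are equivalent.
\begin{enumerate}
\item $\mu$ is preserved by $T_\ell$ for every $\ell\in\N$.
\item $\lambda_\mu$ is preserved by $S_k$ for every $k\in\N$.
\item $\mu$ is a mixture of the measures $\mu_\nu$, $\nu\in\cV$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $\ell<\infty$ and $\eta\in\Omega_r$. The sequence in Lemma \ref{lem:step} is eventually constant. By \eqref{eq:rec} and \eqref{eq:cocycle}, passing to the next record of $T_\ell\eta$ adds $1$ to this constant. So \eqref{eq:step} holds, for some record $y=n_0$, with a sequence $n$ that eventually vanishes. Solving \eqref{eq:step} downwards gives $n_k=0$ for $k\ge\ell$ and $n_{\ell-1}=1$. Split $\Omega_r$ into countably many sets $E_n$ according to this sequence. On $E_n$, the map $\tau_{n_0}T_\ell$ acts on the components as $S_1^{n_1}\cdots S_{\ell-2}^{n_{\ell-2}}S_{\ell-1}$.

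Assume (1), and suppose inductively that $S_1,\dots,S_{\ell-2}$ preserve $\lambda_\mu$, where $\ell\ge2$. For $C\subset\zeta(E_n)$ we get $\lambda_\mu(S_{\ell-1}C)=\lambda_\mu(S^nC)=\lambda_\mu(C)$. Summing over $n$ gives (2). Conversely, assume (2). In \eqref{eq:piece}, split $E$ into pieces contained in some $E_n$ on which $\tau_xT_\ell=\htau^j\tau_{n_0}T_\ell$ for a fixed $j$. Both $\htau^j$ and $\tau_{n_0}T_\ell|_{E_n}$ preserve $\hmu$, so (1) follows.

Clearly (3) implies (2). Under (2), the empirical measures of $\zeta_k$ converge a.s.\ to a random ergodic law $\Lambda_k$. Put $\Lambda:=(\Lambda_k)_k$. The ergodic theorem, applied to $S_1,\dots,S_K$ in turn, gives $\hE[\prod_{k\le K}f_k(\zeta_k)|\Lambda]=\prod_{k\le K}\Lambda_k(f_k)$. Since $\Lambda$ is shift-invariant, $\mu$ conditioned on $\Lambda$ is a.s.\ an element of $\cM(\Lambda)$ whose components have law $\bigotimes_k\Lambda_k$. By Lemma \ref{lem:M} (1) and (F4), it equals $\mu_\Lambda$.
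\end{proof}

\section{Independence of the components}\label{sec:indep}

\subsection{The non-resonance condition}

Write $e(s):=\exp(2\pi\mathrm{i}s)$. We call $\nu\in\cV$ \emph{resonant} if there is a non-zero, finitely supported sequence $\beta=(\beta_k)_{k\ge0}$ in $\R/\Z$ with $\beta_0=\beta_1=0$ such that, for every $k\ge1$, the equation
\begin{equation}\label{eq:res}
h_k(Su)=e\big(2\beta_k-\beta_{k-1}-\beta_{k+1}+2\beta_ku(0)\big)\,h_k(u)\qquad\nu_k\text{-a.e.}
\end{equation}
has a measurable solution $h_k$ of modulus $1$.

\begin{theorem}\label{thm:main}
For $\nu\in\cV$, the following are equivalent.
\begin{enumerate}
\item $\nu$ is not resonant.
\item $\mu_\nu$ is the only invariant measure in $\cM(\nu)$.
\item Every event invariant under both $\tau_1$ and $T$ has $\mu_\nu$-probability $0$ or $1$.
\item For every $\mu\in\cM(\nu)$, we have $\frac1M\sum_{t=0}^{M-1}\mu\circ T^{-t}\to\mu_\nu$ weakly as $M\to\infty$.
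\end{enumerate}
\end{theorem}

By Lemma \ref{lem:M} (2), every invariant measure which is ergodic for the pair $(\tau_1,T)$, and every shift-ergodic initial measure, lies in some $\cM(\nu)$.

\begin{corollary}\label{cor:wm}
Let $\mu$ be an invariant measure whose components are ergodic under $\hmu$. Suppose that all of them are weakly mixing, with the possible exception of $\zeta_k$ and $\zeta_{k+1}$ for one value of $k$. Then the components are independent. In particular, $\mu$ is preserved by every $T_\ell$ and satisfies \eqref{eq:skip}.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:wm}]
Let $\nu_j$ be the law of $\zeta_j$, so that $\mu\in\cM(\nu)$. Suppose that $\beta$ is a resonance, and let $p\le q$ be the extreme points of its support. Then $p\ge2$, and \eqref{eq:res} says that $\nu_{p-1}$ and $\nu_{q+1}$ have the eigenvalues $e(-\beta_p)\ne1$ and $e(-\beta_q)\ne1$. These two indices differ by at least $2$, a contradiction. So Theorems \ref{thm:main}, \ref{thm:all} and \ref{thm:skip} apply.
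\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\beta_0=0$ and $\beta_k=0$ for $k\ge K$, with no condition on $\beta_1$ if $K\ge2$. A \emph{$\beta$-product} is a function $F(z)=\prod_{k=1}^Kh_k(z_k)$ on $U^K$, where each $h_k$ has modulus $1$ and solves \eqref{eq:res}. If $n$ is admissible for $z$, then iterating \eqref{eq:res} and using \eqref{eq:adm} shows that $F(S^nz)/F(z)$ equals
\[
e\Big(\sum_{k=1}^K\big(\beta_k\Delta n_k-n_k\Delta\beta_k\big)\Big)=e(\beta_1n_0).
\]
Thus, almost everywhere for the product measure,
\begin{equation}\label{eq:F}
F\circ A=e(\beta_1)F,\qquad F\circ B=F.
\end{equation}
The key step is to show that $B$ has no other invariant functions. We use the following lemma, a variant of the spectral analysis of Rokhlin cocycles in \cite{LL}.

\begin{lemma}\label{lem:wiener}
Let $Q$ be a measure preserving map of a probability space, and let $b$ be an integrable function on it with values in $\N$. Let $V$ be a unitary operator without eigenvectors on a separable Hilbert space $H$. If a measurable $H$-valued function $g$ satisfies
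\[
V^{b(\omega)}g(Q\omega)=\rho(\omega)g(\omega)\quad\text{a.e.},
\]
with scalars $\rho(\omega)$ of modulus $1$, then $g=0$ a.e.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:wiener}]
Otherwise there is $v\ne0$ such that $E:=\{\|g-v\|<\|v\|/4\}$ has positive measure. By the ergodic theorem, we can choose $\omega\in E$ satisfying the equation along its orbit, such that $\{n\ ;\ Q^n\omega\in E\}$ has positive density and $b^{(n)}:=\sum_{j<n}b(Q^j\omega)=O(n)$. The vector $V^{b^{(n)}}g(Q^n\omega)$ is a unimodular multiple of $g(\omega)$. Hence $|\langle V^{b^{(n)}}v,v\rangle|\ge\|v\|^2/2$ whenever $Q^n\omega\in E$. Since $b^{(n)}$ is strictly increasing, $|\langle V^mv,v\rangle|\ge\|v\|^2/2$ for a set of integers $m$ of positive upper density. This contradicts Wiener's lemma, because the spectral measure of $v$ has no atoms.
\end{proof}

\begin{lemma}\label{lem:Binv}
Let $\nu_1,\dots,\nu_K$ be ergodic laws on $U$ with finite means. Every $B$-invariant function in $L^2(\nu_1\otimes\dots\otimes\nu_K)$ lies in the closed linear span of the $\beta$-products.
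\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Binv}]
Let $(b_j)$ be the admissible sequence with $(b_0,b_1)=(0,1)$, so that $(Bz)_j=S^{b_j}z_j$. For $j\ge1$, $b_j$ is a function of $z_1,\dots,z_{j-1}$, and it is positive by (A3). Hence $B$ preserves each $P_j:=\nu_1\otimes\dots\otimes\nu_j$, by Fubini's theorem. Moreover $b_j$ is integrable, since $\E b_{j+1}\le2(1+m_j)\E b_j$. For $\gamma,\gamma'\in\R/\Z$ and $0\le j\le K$, put
\[
H_j(\gamma,\gamma'):=\{g\in L^2(P_j)\ ;\ g\circ B=e(\gamma b_{j+1}-\gamma'b_j)g\}.
\]
The $B$-invariant functions form $H_K(0,0)$. The space $H_0(\gamma,\gamma')$ consists of the constants if $\gamma=0$, and is zero otherwise. So it suffices to prove the following claim, and to apply it for $j=K,\dots,1$.

\emph{Every $g\in H_j(\beta_j,\beta_{j+1})$ is an orthogonal sum of functions $g'(z_1,\dots,z_{j-1})h_j(z_j)$ where, for some $\beta_{j-1}$ depending on the term, $g'\in H_{j-1}(\beta_{j-1},\beta_j)$ and $h_j$ is a unimodular solution of \eqref{eq:res}.}

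Define a unitary operator on $L^2(\nu_j)$ by $Vh(u):=e(-2\beta_ju(0))h(Su)$. Then $V^nh(u)=e(-2\beta_jN(u,n))h(S^nu)$. Write $\omega=(z_1,\dots,z_{j-1})$ and regard $g$ as a map $\omega\mapsto g_\omega\in L^2(\nu_j)$. Since $b_{j+1}=2b_j-b_{j-1}+2N(z_j,b_j)$, the equation for $g$ reads
\begin{equation}\label{eq:V}
V^{b_j(\omega)}g_{B\omega}=e\big((2\beta_j-\beta_{j+1})b_j(\omega)-\beta_jb_{j-1}(\omega)\big)g_\omega.
\end{equation}
The projection of $g_\omega$ on the orthogonal complement of the eigenvectors of $V$ satisfies the same equation. It vanishes by Lemma \ref{lem:wiener}.

By ergodicity of $\nu_j$, the eigenvalues of $V$ are simple and its eigenvectors have constant modulus. Let $h_j$ be a unimodular eigenvector with eigenvalue $e(\alpha)$, and set $\beta_{j-1}:=2\beta_j-\beta_{j+1}-\alpha$. Then $h_j$ solves \eqref{eq:res}. By \eqref{eq:V}, the coefficient $g'(\omega):=\langle g_\omega,h_j\rangle$ satisfies $g'\circ B=e(\beta_{j-1}b_j-\beta_jb_{j-1})g'$. This proves the claim.
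\end{proof}

\begin{proposition}\label{prop:unique}
If $\nu\in\cV$ is not resonant, then $\bigotimes_k\nu_k$ is the only probability measure on $X$ with marginals $\nu_k$ that is preserved by $A$ and $B$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
The product measure is preserved by Fubini's theorem. Let $\lambda$ be any such measure, with expectation $\E$, and fix $K$. We show by downward induction on $j\ge1$ that $z_j,\dots,z_K$ are independent.

Suppose that $z':=(z_{j+1},\dots,z_K)$ has product law, and put $u:=z_j$. By Lemma \ref{lem:split}, the law of $(u,z')$ is preserved by $\mathrm{id}\times B$ and $S\times A$. Let $f$ be bounded with $\nu_j(f)=0$. The first invariance shows that $\E[f(u)|z']$ is $B$-invariant. We must show that it vanishes.

If it does not, Lemma \ref{lem:Binv}, applied to $\nu_{j+1},\dots,\nu_K$, gives a $\beta$-product $F$ with $\E[f(u)\overline{F(z')}]\ne0$. We index its sequence as $\beta_j,\dots,\beta_{K+1}$. Thus $\beta_j=\beta_K=\beta_{K+1}=0$, equation \eqref{eq:res} is solvable for $j<k\le K$, and $F\circ A=e(\beta_{j+1})F$ by \eqref{eq:F}. The function $h_j(u):=\E[\overline{F(z')}|u]$ is not constant, because it is correlated with $f$. The second invariance gives
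\[
h_j(Su)=e(-\beta_{j+1})h_j(u).
\]
By ergodicity, $|h_j|$ is a non-zero constant and $\beta_{j+1}\ne0$. Extend $\beta$ by zero. The last display is \eqref{eq:res} for $k=j$, and constants solve \eqref{eq:res} for $k<j$ and $k>K$. Since $j\ge1$, we have $\beta_0=\beta_1=0$. So $\nu$ is resonant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1)$\Rightarrow$(4). The average $\mu_M$ in (4) belongs to $\cM(\nu)$. By Lemma \ref{lem:M} (1), the $k$-th marginal of $\lambda_{\mu_M}$ is bounded by $w_0\nu_k$, with $w_0$ independent of $M$. So these measures are tight. Let $\lambda$ be a limit point. Lemma \ref{lem:approx} applies to $\mu_M$ with $\delta\le1/M$, and $A,B$ are homeomorphisms. Hence they preserve $\lambda$. The $k$-th marginal of $\lambda$ is $S$-invariant by Lemma \ref{lem:split}, and is bounded by $w_0\nu_k$. By ergodicity it equals $\nu_k$. Proposition \ref{prop:unique} gives $\lambda=\bigotimes_k\nu_k$, and Lemma \ref{lem:M} (3) gives (4).

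(4)$\Rightarrow$(2) is clear. For (2)$\Rightarrow$(3), note that $\mu_\nu$ conditioned on an invariant event of positive probability is an invariant measure in $\cM(\nu)$.

(3)$\Rightarrow$(1). Let $\beta$ be a resonance, let $q$ be the largest point of its support, and let $F$ be a corresponding $\beta$-product with $K=q+1$. Its factors are independent and unimodular under $\hmu_\nu$, and $h_{q+1}$ is not constant. So $F$ is not a.s.\ constant. Each equation \eqref{eq:res} holds everywhere on an $S$-invariant set $C_k$ of full measure. The event $\{\zeta_k\in C_k\text{ for all }k\le K\}$ is invariant under $\tau_1$ and $T$. On this event, so is $F\circ\zeta$, by Theorem \ref{thm:lin}, \eqref{eq:F} and $\beta_1=0$. This contradicts (3).
\end{proof}

\subsection{A mixing invariant measure with dependent components}

Invariant measures with dependent components already appear in \cite{FNRW}. We now show that mixing does not exclude them, whether it is imposed on $\mu$ or on $\hmu$.

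\begin{theorem}\label{thm:ex}
There is an invariant measure $\mu$ with the following properties.
\begin{enumerate}
\item Under $\mu$, the sequence $(\eta(x))_x$ is a function of a stationary, irreducible and aperiodic Markov chain with finitely many states. The same holds for the sequence of excursions under $\hmu$. In particular, both are exponentially mixing.
\item Under $\hmu$, the components $\zeta_1$ and $\zeta_4$ are dependent, and neither is weakly mixing.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\nu_1=\nu_4$ be the following ergodic law. Choose a \emph{phase} uniformly in $\Z/3\Z$, put independent Bernoulli$(1/2)$ variables on this residue class, and put $0$ elsewhere. Let $\nu_5$ be i.i.d.\ Bernoulli$(1/2)$, and let all other components vanish. Let $E$ be the event that $\zeta_2=\zeta_3=0$ and that $\zeta_1,\zeta_4$ are non-zero and supported on one and the same residue class $\varphi$ modulo $3$. Then $\hmu_\nu(E)=1/3$.

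If $z_2=z_3=0$ and $n$ is admissible for $z$, then $n_1,n_2,n_3,n_4$ is an arithmetic progression. Hence
\[
n_1\equiv n_4\pmod 3.
\]
By Theorem \ref{thm:lin}, $E$ is invariant under $\tau_1$ and $T$. So $\mu:=\mu_\nu(\,\cdot\,|E)$ is an invariant measure. Under $\hmu$, the phase $\varphi$ is uniform, and all the Bernoulli variables are independent given $\varphi$. Therefore $\hmu(\zeta_1(0)=\zeta_4(0)=1)=1/12$, while $\hmu(\zeta_1(0)=1)=\hmu(\zeta_4(0)=1)=1/6$. Both components have the eigenvalue $e(1/3)$. This proves (2).

Put $\varphi_j:=\varphi\circ\htau^j$. Given $\varphi$ and the variables $\zeta_k(i)$ with $i<0$, the law of the variables with $i\ge0$ depends only on $\varphi$. The former determine $(\varphi_j,\e_j)_{j<0}$ and the latter determine $\e_0$. By \eqref{eq:d},
\[
\varphi_1=\varphi_0-d_4=\varphi_0-1-2\zeta_5(0),
\]
which is a function of $(\varphi_0,\e_0)$. As $\hmu$ is preserved by $\htau$, the sequence $(\varphi_j,\e_j)_j$ is a stationary Markov chain. It has finitely many states, because $d_0$ is bounded by \eqref{eq:d}. At each phase the empty excursion has positive probability, and it lowers the phase by $1$. So the chain is irreducible. An excursion containing a $5$-soliton leaves the phase unchanged, so the chain is aperiodic.

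Now add to the state the position inside the current excursion. By \eqref{eq:palm}, we obtain a finite, irreducible, stationary chain indexed by $x\in\Z$, of which $\eta$ is a function under $\mu$. Three consecutive empty excursions form a cycle of length $3$. Replacing the one at phase $0$ by the excursion $010$ gives a cycle of length $5$. Hence this chain is aperiodic too.
\end{proof}

\begin{remark}\label{rem:fail}
The resonance in this example is $(\beta_2,\beta_3)=(2/3,1/3)$. In soliton terms, $T$ moves the two components by $1$ and $4$, which agree modulo $3$, and an $m$-soliton with $m\ge4$ carries six more $1$-slots than $4$-slots. Note that $\Psi_1(\eta)$ determines $\varphi$, so that $\hE[\zeta_1(i)|\Psi_1(\eta)]=\frac12\one_{\{i\equiv\varphi\}}$. By \eqref{eq:gap}, the density of the law of $\Psi_1(\eta)$ with respect to $\mu^{(1)}$ is not a function of $\one_{\{\eta(0)\ne\eta(1)\}}$. So no formula of the form \eqref{eq:skip} holds for $k=1$.
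\end{remark}

\section{Convergence without time averaging}\label{sec:conv}

The average in Theorem \ref{thm:main} (4) is needed in general, for example for periodic configurations with only $1$- and $2$-solitons. We now give a condition under which it can be removed. Let $\cF_r$ be the $\sigma$-field on $\Omega_r$ generated by the excursions $\e_j$, $j\le r$.

\begin{theorem}\label{thm:conv}
Let $\mu\in\cM(\nu)$. Suppose that, for every $k$ and every bounded local function $f$ on $U$,
\begin{equation}\label{eq:mix}
\lim_{n\to\infty}\hE[f(S^n\zeta_k)|\cF_0]=\nu_k(f)\qquad\hmu\text{-a.s.}
\end{equation}
Then $\mu\circ T^{-t}\to\mu_\nu$ weakly as $t\to\infty$.
\end{theorem}

\begin{remark}
By the renewal theorem, \eqref{eq:mix} holds if the excursions are i.i.d.\ with an arbitrary law of finite mean length which charges the empty excursion. Indeed, $\zeta_k$ is then regenerative, and its cycle length $d_k$ is integrable and equals $1$ with positive probability. It also holds if $\mu$ is a stationary Markov chain of order $r$ with positive transition probabilities and density below $1/2$. In this case one regenerates at the records that end a block of $r$ zeros.
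\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Put $\lambda_t:=\lambda_{\mu\circ T^{-t}}$. By Theorem \ref{thm:lin}, $\eta\mapsto\tau_{n_0(t,0)}T^t\eta$ is a bijection of $\Omega_r$; its inverse is the same map for $-t$. Splitting according to $n_0(t,0)$, we see that $\lambda_t$ is the law of $S^{n(t,0)}\zeta$ under $\hmu$.

Fix $k\le K$. Let $f$ be a bounded local function of $z_k$, and let $g$ be a bounded function of the variables $z_j(i)$ with $k<j\le K$ and $|i|\le r$. We show that
\begin{equation}\label{eq:goal}
\lambda_t(fg)-\nu_k(f)\lambda_t(g)\to0.
\end{equation}
By downward induction on $k$, this gives $\lambda_t\to\bigotimes_j\nu_j$, and Lemma \ref{lem:M} (3) then proves the theorem.

Decompose according to the excursion containing the $(k+1)$-slot with label $n_{k+1}(t,0)$, and move this excursion to the origin by a power of $\htau$. Since $n(t,c)\circ\htau^j=n(t,c+j)-n(0,j)$, we get, for bounded $F$,
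\begin{equation}\label{eq:reroot}
\lambda_t(F)=\hE\Big[\sum_{c\in\mathcal C_t}F(S^{n(t,c)}\zeta)\Big],\qquad\mathcal C_t:=\{c\ ;\ 0\le n_{k+1}(t,c)<d_{k+1}\}.
\end{equation}
By the strict monotonicity in Theorem \ref{thm:lin}, $|\mathcal C_t|\le d_{k+1}$.

Let $t\ge1$, $c\in\mathcal C_t$ and $n=n(t,c)$. Both $n$ and $n-d$ are admissible (for $\zeta$ and $S^d\zeta$, respectively) and have negative slope. So (A3) gives
\[
n_k>n_{k+1}\ge0,\qquad n_j<d_j\quad\text{for all }j>k.
\]
The second inequality shows that the equations \eqref{eq:adm} with index $j>k$ only involve excursions with non-positive indices. Hence the event $\{c\in\mathcal C_t\}$, and on it the numbers $n_j$ with $j\ge k$, are unchanged when all balls in the excursions with positive indices are removed. So they are $\cF_0$-measurable, and on this event $g(S^n\zeta)$ is $\cF_r$-measurable. With $\phi(m):=\hE[f(S^m\zeta_k)|\cF_r]$, formula \eqref{eq:reroot} gives
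\[
\lambda_t(fg)-\nu_k(f)\lambda_t(g)=\hE\Big[\sum_{c\in\mathcal C_t}g(S^{n(t,c)}\zeta)\big(\phi(n_k(t,c))-\nu_k(f)\big)\Big].
\]
By \eqref{eq:mix} and the $\htau$-invariance of $\hmu$, we have $\phi(m)\to\nu_k(f)$ a.s.

For fixed $\eta$ and $L$, there are finitely many pairs with $0\le n_{k+1}<n_k\le L$. By (A1), each pair corresponds to at most one value of $t$. Therefore $\inf_{c\in\mathcal C_t}n_k(t,c)\to\infty$ as $t\to\infty$. The sum in the last display thus tends to $0$ a.s., and it is bounded by a constant times $d_{k+1}$. Dominated convergence yields \eqref{eq:goal}.
\end{proof}

\end{document}
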